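\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\f}{\mathfrak f}
\newcommand{\U}{\mathbf U}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bc}{\mathbf c}
\newcommand{\ten}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Rep}{\operatorname{Rep}}
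\newcommand{\colim}{\operatorname{colim}}
\newcommand{\rsum}{\Sigma^t}

\title{Quasi--triangular quantization of branched continuum quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Sala proposed a quantization of continuum Kac--Moody algebras. We show that their presentation is not flat on a tripod, and that even on the line their coproduct is not summable in a topology making both the product and its opposite continuous. We then prove a corrected and stronger quantization theorem, for continuum quivers with arbitrary branching, merging and cycles. The algebra is flat, and its coproduct is an explicit sum over cuts. Regularizing such sums by polynomial interpolation gives a family of topological Hopf algebras, whose generic members are quasi--triangular. We also realize the algebra as the double of a Hall algebra of persistence modules, which was known for the line and the circle.
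\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Continuum Kac--Moody algebras were introduced by Appel, Sala and Schiffmann \cite{ASS}. The generators of such an algebra $\g_X$ are labelled by the intervals of an oriented one--dimensional space $X$. In \cite{AS}, Appel and Sala define an algebra by generators and relations, and state that it is a topological quasi--triangular Hopf algebra quantizing $\g_X$ \cite[Thm.~5.11]{AS}. The proof is given in outline. They also announce a Hall algebra realization for every $X$, extending that of the line and the circle \cite{SS}. To our knowledge it has not appeared.

The statement of \cite{AS} meets two obstructions (Propositions~\ref{p:tripod} and~\ref{p:diverge}). When $X$ is a tripod, the defining relations force a nonzero element of $U\g_X$ to lift to $\hbar$--torsion. For every $X$, the infinite sum in the coproduct diverges in any Hausdorff topology for which the product and the opposite product are continuous. In this paper we remove both obstructions, for a wider class of spaces, and we prove the Hall algebra realization. We now describe the results.

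\subsection*{The continuum quantum group}
We start from a quiver $\Gamma$, replace each vertex $i$ by a segment $X_i=(0,1]$, and let $X_j$ continue $X_i$ once for each arrow $i\to j$. This covers the vertex spaces of \cite{AS} which are graphs, and it also allows multiple arrows. A subdivision $P$ of $X$ determines a Drinfeld--Jimbo algebra $\U_P$. We define $\U_q\g_X$ as the colimit of the $\U_P$. Each interval $\alpha$ gives elements $X^\pm_\alpha$ of it, and
\begin{equation}\label{e:intro}
\Delta(X^+_\alpha)=\sum_{\alpha=\beta\sqcup\gamma}(1-q^{-2})^{e(\beta,\gamma)}\,X^+_\beta K_\gamma\ten X^+_\gamma .
\end{equation}
The sum is over the decompositions with no arrow from $\gamma$ to $\beta$, and $e(\beta,\gamma)$ counts the arrows from $\beta$ to $\gamma$. The terms with $e(\beta,\gamma)\geq2$ are missing in \cite{AS}. They appear as soon as $X$ branches, and they are invisible in the cobracket.

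\subsection*{The Hopf structure}
To sum \eqref{e:intro}, we first let the cutting points run over equally spaced points. Against a suitable linear form, the result is a Laurent polynomial in the number of points. We evaluate it as if $X_i$ had been cut into $t_i$ equal parts, where $t_i$ is any nonzero complex number.

\begin{theorem*}[cf.\ Theorems~\ref{t:flat}, \ref{t:hopf} and \ref{t:R}]
Let $X$ be a continuum quiver and $\U=\U_q\g_X$.
\begin{enumerate}
\item The algebra $\U$ is topologically free over $\C[[\hbar]]$, and $\U/\hbar\U=U\g_X$. It is the reduced Drinfeld double of its Borel parts, for a pairing which is non--degenerate on $\U^-\times\U^+$.
\item For every $t=(t_i)$ there are Hausdorff algebras $\hU^{(n)}$, containing $\U^{\ten n}$ as a dense subalgebra, on which the product, coproduct, counit and an invertible antipode are continuous and satisfy the Hopf axioms. The coproduct is \eqref{e:intro} and quantizes the cobracket of $\g_X$.
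\item If $\Gamma$ is finite and the $t_i$ are algebraically independent over $\Q$, this Hopf algebra is quasi--triangular. For infinite $\Gamma$, this applies to every finite full subquiver.
\end{enumerate}
\end{theorem*}

As usual for Kac--Moody algebras, the $R$--matrix is a formal series with respect to a grading. Its Cartan factor is an element of $\hU^{(2)}$ when the Euler form is non--degenerate, as is assumed in \cite[\S4]{AS}, and is replaced by an automorphism otherwise. The quivers occurring for a branched $X$ are wild, so we cannot use a product formula for the $R$--matrix. We prove instead that it depends rationally on the subdivision.

\subsection*{Geometric realization}
Let $\kk$ be a finite field, and let $\kk_\alpha$ be the constant persistence module on an interval $\alpha$.

\begin{theorem*}[cf.\ Theorem~\ref{t:hall}]
For $q=\sqrt{|\kk|}$, the assignment $X^+_\alpha\mapsto q[\kk_\alpha]$ identifies $\U_q\g_X$ with the reduced Drinfeld double of the spherical Hall algebra of coherent persistence modules on $X$.
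\end{theorem*}

\subsection*{Related work}
The colimit description and the conventions for the generators come from \cite{SS,ASS,AS}. Gavarini \cite{Ga} studies the quantum duality principle for the algebra of \cite{AS}, and Zhao \cite{Zh} gives geometric realizations in type $A$. The transition maps between the $\U_P$ are edge contractions. Li \cite{Li} studied these for Kac--Moody quantum groups and Hall algebras, including their compatibility with coproducts and pairings; see also \cite{Re}. We include short proofs, which cover the imaginary generators as well. Interpolation in the number of points is Deligne's idea \cite{De}. Motorin \cite{Mo} applies it to classical Kac--Moody algebras whose diagrams contain long chains, and Lemma~\ref{l:r} is close to that work in spirit. Our regularized sums were suggested by integration against the Euler characteristic in the Delannoy category \cite{HSS}.

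\subsection*{Future directions}
We do not determine the set of parameters $t$ at which the $R$--matrix has a pole. We do not treat vertex spaces whose critical points accumulate.

\subsection*{Outline}
In Section~\ref{s:prel} we fix the data and recall known results. In Section~\ref{s:cqg} we construct $\U_q\g_X$, and in Section~\ref{s:hall} we realize it through Hall algebras. In Section~\ref{s:hopf} we prove the two obstructions and construct the Hopf structure. In Section~\ref{s:R} we construct the $R$--matrix.

\section{Continuum quivers and Drinfeld--Jimbo quantum groups}\label{s:prel}

In this section we fix notation and state the results on quantum Borcherds--Kac--Moody algebras that we use.

\subsection{Continuum quivers}

\begin{definition}
A \emph{continuum quiver} is given by a countable quiver $\Gamma$, without loops and with finitely many arrows between any two vertices, and by a set of full subquivers of $\Gamma$ which are oriented cycles. Its space is $X=\Gamma_0\times(0,1]$, with \emph{segments} $X_i=\{i\}\times(0,1]$. The union of the segments of one of the chosen cycles is a \emph{circle}.
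\end{definition}

An \emph{elementary interval} is a subset $(a,b]$ of a segment. We identify a set with its characteristic function, and we let $\f_X$ be the group generated by the elementary intervals.

A \emph{subdivision} $P\subset\Gamma_0\times(0,1)$ consists of the midpoints of all segments and finitely many other points. It cuts $X$ into elementary intervals, its \emph{cells}, which generate a subgroup $\f_P\subset\f_X$. The quiver $Q_P$ has the cells as vertices. It has an arrow from each cell to the next one in its segment and, for each arrow $i\to j$ of $\Gamma$, an arrow from the last cell of $X_i$ to the first cell of $X_j$. The forms $\langle\alpha,\beta\rangle=\delta_{\alpha\beta}-\#\{\alpha\to\beta\}$ on the groups $\f_P$ are compatible with refinement, so they define a form on $\f_X$. The \emph{Euler form} is $(\lambda|\mu)=\langle\lambda,\mu\rangle+\langle\mu,\lambda\rangle$.

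The \emph{atoms} of $P$ are its cells and the circles. For a circle $\sigma$ and a cell $\alpha$ we have $(\sigma|\alpha)\leq0$, with equality if $\alpha\subset\sigma$. Hence the values of the Euler form on the atoms make up a symmetric Borcherds--Cartan matrix, with diagonal entries $2$ on cells and $0$ on circles.

\begin{definition}
A \emph{forest} is a finite disjoint union $\alpha$ of atoms of some $P$, such that these atoms and the arrows of $Q_P$ between distinct ones form a graph without cycles or multiple edges. We write $\pi(\alpha)$ for its number of components, and we call $\alpha$ an \emph{interval} if $\pi(\alpha)=1$. A \emph{$P$--cut} of $\alpha$ is a partition $(\beta,\gamma)$ of its atoms with no arrow from $\gamma$ to $\beta$. We then call $\beta$ \emph{initial} and $\gamma$ \emph{terminal} in $\alpha$.
\end{definition}

A circle contained in a forest must be one of its atoms, so $\alpha$ and $P$ determine the atoms of $\alpha$. A forest remains one when $P$ is refined. For disjoint $\beta,\gamma$, let $e(\beta,\gamma)=-\langle\beta,\gamma\rangle$ be the number of arrows from $\beta$ to $\gamma$.

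\begin{remark}\label{r:vs}
A vertex space of \cite{AS} which is a graph gives a continuum quiver. After subdividing, take the half--open edges as segments, draw $i\to j$ when $X_j$ continues $X_i$ in a chart, and choose the embedded oriented circles. The Euler forms agree. The intervals of \cite{AS} are rooted trees and circles with rooted trees attached \cite[Rem.~3.5]{AS}, so they are intervals in our sense.
\end{remark}

\subsection{The quantum group of a subdivision}
We consider two cases together. In the \emph{formal} case, $\A=\C[[\hbar]]$ and $q=e^{\hbar/2}$. In the \emph{numerical} case, $\A=\C$ and $q=\sqrt{|\kk|}$ for a finite field $\kk$.

The $\A$--algebra $\U_P$ is generated by elements $X^\pm_\alpha$, for the atoms $\alpha$, and by commuting elements $\xi_\lambda$ depending additively on $\lambda\in\f_P$. We put $K_\lambda=q^{\xi_\lambda}$; in the numerical case only the $K_\lambda$ are kept. The relations are
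\begin{equation}\label{e:DJ}
[\xi_\lambda,X^\pm_\alpha]=\pm(\lambda|\alpha)X^\pm_\alpha,\qquad
[X^+_\alpha,X^-_\beta]=\delta_{\alpha\beta}\frac{K_\alpha-K_\alpha^{-1}}{q-q^{-1}},
\end{equation}
and the \emph{Serre relations}: $[X^\pm_\alpha,X^\pm_\beta]=0$ if $(\alpha|\beta)=0$, and
\[
\sum_{k=0}^n(-1)^k\genfrac{[}{]}{0pt}{}{n}{k}_q(X^\pm_\alpha)^{n-k}X^\pm_\beta(X^\pm_\alpha)^k=0,\qquad n=1-(\alpha|\beta),
\]
if $\alpha\ne\beta$ and $\alpha$ is a cell. It is a Hopf algebra, with $\xi_\lambda$ primitive and
\[
\Delta_P(X^+_\alpha)=X^+_\alpha\ten1+K_\alpha\ten X^+_\alpha,\qquad
\Delta_P(X^-_\alpha)=X^-_\alpha\ten K_\alpha^{-1}+1\ten X^-_\alpha .
\]
It is graded by the free abelian group on the atoms. We call this grading the \emph{multidegree}, and its image in $\f_X$ the \emph{weight}. Let $\U^\pm_P$ be the subalgebra generated by the $X^\pm_\alpha$, and $\U_P^0$ the Cartan part. In the formal case $\U_P$, $\U^0_P$ and their tensor products are $\hbar$--adically completed, but $\U_P^\pm$ is not. Every computation below has a \emph{mirror image}, obtained by reversing products and exchanging $X^+$ with $X^-$, $q$ with $q^{-1}$, $K$ with $K^{-1}$, and $\Delta$ with $\Delta^\op$.

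Let $\g_P=\n^-_P\oplus(\f_P\ten\C)\oplus\n^+_P$ be the Lie algebra with the classical relations and generators $x^\pm_\alpha,\xi_\lambda$. It is a derived Borcherds--Kac--Moody algebra \cite{Bo}, modulo the central elements which identify $\xi_\sigma$ with the sum over the cells of $\sigma$. Its invariant form, normalized by $(x^-_\alpha|x^+_\beta)=\delta_{\alpha\beta}$, is non--degenerate on $\n^-_P\times\n^+_P$.

The following facts are known; see \cite{Ka,KT,EK}, and \cite{SV} for the numerical case. The conventions are those of \cite[Ch.~6--7]{Ja}. Put $\mathsf c=-(q-q^{-1})^{-1}$.

\begin{itemize}
\item[(Q1)] Multiplication gives $\U_P\simeq\U_P^-\ten\U_P^0\ten\U_P^+$, and $\U_P^\pm$ is presented by the Serre relations. In the formal case $\U_P^0=S(\f_P\ten\C)[[\hbar]]$, each multidegree component of $\U^\pm_P$ is free of finite rank, and $\U_P^\pm/\hbar\U^\pm_P=U\n^\pm_P$.
\item[(Q2)] There is a unique pairing between the Borel parts $\U_P^-[K_\lambda]$ and $\U_P^+[K_\lambda]$, with values in the fraction field of $\A$, such that
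\[
(yy',x)=(y\ten y',\Delta_Px),\quad (y,xx')=(\Delta_Py,x'\ten x),\quad (X^-_\alpha,X^+_\beta)=\mathsf c\,\delta_{\alpha\beta},
\]
$(K_\lambda,K_\mu)=q^{-(\lambda|\mu)}$, and the other pairs of generators are orthogonal. It respects multidegrees and is non--degenerate on $\U^-_P\times\U^+_P$, where $(yK_\lambda,xK_\mu)=q^{-(\lambda|\mu)}(y,x)$. The algebra $\U_P$ is the reduced Drinfeld double: it is generated by the Borel parts, with their $K_\lambda$ identified, subject to
\begin{equation}\label{e:cross}
\sum(y_{(1)},x_{(1)})\,y_{(2)}x_{(2)}=\sum x_{(1)}y_{(1)}\,(y_{(2)},x_{(2)}).
\end{equation}
\item[(Q3)] Let $\Theta=\sum_\nu\Theta_{P,\nu}$ be the sum of the canonical elements $\Theta_{P,\nu}\in\U^-_{P,-\nu}\ten\U^+_{P,\nu}$ of the pairing. For $u,v$ of weights $\lambda,\mu$ put $\Psi(u\ten v)=q^{-(\lambda|\mu)}uK_\mu^{-1}\ten vK_\lambda^{-1}$. Then, with $\Delta=\Delta_P$,
\begin{equation}\label{e:qt}
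\begin{gathered}
\Delta(u)\,\Theta=\Theta\,\Psi(\Delta^\op u),\\
(\Delta\ten\id)\Theta=\Theta_{23}\Psi_{23}(\Theta_{13}),\qquad(\id\ten\Delta)\Theta=\Theta_{12}\Psi_{12}(\Theta_{13}).
\end{gathered}
\end{equation}
\end{itemize}

\section{Continuum quantum groups}\label{s:cqg}

In this section we construct the continuum quantum group, compute its structure on the interval generators, and prove that it is flat.

\subsection{Refinement}

\begin{proposition}\label{p:iota}
Let $P'$ be obtained from $P$ by cutting a cell $\gamma$ into cells $\alpha\to\beta$. There is an algebra morphism $\iota\colon\U_P\to\U_{P'}$ which fixes $\U^0_P$ and the generators of the other atoms, and such that
\[
\iota(X^+_\gamma)=X^+_\alpha X^+_\beta-q^{-1}X^+_\beta X^+_\alpha,\qquad \iota(X^-_\gamma)=X^-_\beta X^-_\alpha-qX^-_\alpha X^-_\beta .
\]
\end{proposition}

\begin{proof}
Denote these two elements by $X^\pm_\gamma$. We have $[X^+_\gamma,X^-_\alpha]=-X^+_\beta K_\alpha^{-1}$ and $[X^+_\gamma,X^-_\beta]=K_\beta X^+_\alpha$. Hence
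\[
[X^+_\gamma,X^-_\gamma]=K_\beta[X^+_\alpha,X^-_\alpha]+[X^+_\beta,X^-_\beta]K_\alpha^{-1}=\frac{K_\gamma-K_\gamma^{-1}}{q-q^{-1}} .
\]
The other relations \eqref{e:DJ} are clear. It remains to check the Serre relations between $\gamma$ and another atom $\eta$. Since $Q_P$ has no $2$--cycles and $\gamma$ is not a whole segment, $\eta$ is orthogonal to $\alpha$ or to $\beta$.

Suppose that $(\eta|\beta)=0$, and put $D(u)=uX^+_\beta-q^{(\wt u|\beta)}X^+_\beta u$. Then
\[
D(uv)=uD(v)+q^{(\wt v|\beta)}D(u)v,\qquad D(X^+_\alpha)=X^+_\gamma,\qquad D(X^+_\gamma)=D(X^+_\eta)=0,
\]
by the Serre relations of $\U_{P'}$. Take a word in $X^+_\alpha$ and $X^+_\eta$ with $n$ letters $X^+_\alpha$. Then $D^n$ replaces each $X^+_\alpha$ by $X^+_\gamma$ and multiplies by $\sum_{w\in S_n}q^{2\ell(w)-\binom n2}=[n]_q!$, which is invertible. As $(\gamma|\eta)=(\alpha|\eta)$, the Serre relations for $\alpha,\eta$ yield those for $\gamma,\eta$. If $(\eta|\alpha)=0$, argue in the same way with $u\mapsto X^+_\alpha u-q^{(\wt u|\alpha)}uX^+_\alpha$. The relations for $X^-$ are mirror images.
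\end{proof}

\subsection{Interval generators}
Let $\alpha$ be a forest made of atoms of $P$. For a set $B$ of arrows between its atoms, order the atoms so that sources precede targets for the arrows outside $B$, and follow them for the arrows in $B$. Let $X^+_{\alpha,B}$ be the product of their generators in this order. It depends only on $B$, since the generators of non--adjacent atoms commute. Put
\[
X^+_\alpha=\sum_B(-q^{-1})^{|B|}X^+_{\alpha,B},\qquad X^+_\emptyset=1,
\]
and let $X^-_\alpha$ be the mirror image. If $(\beta,\gamma)$ is a cut of $\alpha$, the definition gives
\begin{equation}\label{e:join}
X^+_\alpha=\begin{cases}X^+_\beta X^+_\gamma=X^+_\gamma X^+_\beta&\text{if }e(\beta,\gamma)=0,\\ X^+_\beta X^+_\gamma-q^{-1}X^+_\gamma X^+_\beta&\text{if }e(\beta,\gamma)=1.\end{cases}
\end{equation}
Applying $\iota$ amounts to summing over the two choices for one new arrow, so $\iota(X^\pm_\alpha)=X^\pm_\alpha$. In particular the maps $\iota$ form a direct system. The same holds for their classical limits.

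\begin{definition}
The \emph{continuum quantum group} is $\U=\U_q\g_X=\colim_P\U_P$, completed $\hbar$--adically in the formal case. We put $\U^\pm=\colim_P\U^\pm_P$ and $\g_X=\colim_P\g_P$.
\end{definition}

\begin{proposition}\label{p:formulas}
Let $\alpha,\alpha'$ be forests made of atoms of $P$. Then $(X^-_\alpha,X^+_{\alpha'})=\delta_{\alpha\alpha'}\mathsf c^{\pi(\alpha)}$ and, summing over the $P$--cuts $(\beta,\gamma)$ of $\alpha$,
\begin{equation}\label{e:cop}
\begin{aligned}
\Delta_P(X^+_\alpha)&=\sum(1-q^{-2})^{e(\beta,\gamma)}X^+_\beta K_\gamma\ten X^+_\gamma,\\
\Delta_P(X^-_\alpha)&=\sum(1-q^{2})^{e(\beta,\gamma)}X^-_\gamma\ten K_\gamma^{-1}X^-_\beta .
\end{aligned}
\end{equation}
For intervals $\alpha,\beta$ one has the \emph{quantum double relation}
\begin{multline}\label{e:double}
\sum_\gamma\mathsf c^{\pi(\gamma)}(1-q^{-2})^{e(\gamma,\alpha\setminus\gamma)}(1-q^2)^{e(\beta\setminus\gamma,\gamma)}K_\gamma^{-1}X^-_{\beta\setminus\gamma}X^+_{\alpha\setminus\gamma}\\
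=\sum_\gamma\mathsf c^{\pi(\gamma)}(1-q^{-2})^{e(\alpha\setminus\gamma,\gamma)}(q^{-1}-q)^{e(\gamma,\beta\setminus\gamma)}X^+_{\alpha\setminus\gamma}K_\gamma X^-_{\beta\setminus\gamma}.
\end{multline}
On the left $\gamma$ is initial in $\alpha$ and terminal in $\beta$. On the right it is terminal in $\alpha$ and initial in $\beta$.
\end{proposition}

\begin{proof}
We use induction on the number of atoms of $\alpha$; for one atom there is nothing to prove. Otherwise $\alpha$ has a cut $(\alpha_1,\alpha_2)$ into nonempty parts joined by at most one arrow. If there is no arrow, \eqref{e:cop} and the value of the pairing are multiplicative.

Suppose that there is one arrow, from an atom $\eta_1\subset\alpha_1$ to an atom $\eta_2\subset\alpha_2$. Let $Y_k=X^+_{\beta_k}K_{\gamma_k}\ten X^+_{\gamma_k}$ for a cut $(\beta_k,\gamma_k)$ of $\alpha_k$, and put $\beta=\beta_1\cup\beta_2$ and $\gamma=\gamma_1\cup\gamma_2$. By \eqref{e:join},
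\[
Y_1Y_2-q^{-1}Y_2Y_1=\kappa\,X^+_\beta K_\gamma\ten X^+_\gamma,\qquad
\kappa=\begin{cases}1-q^{-2}&\text{if }\eta_1\subset\beta,\ \eta_2\subset\gamma,\\0&\text{if }\eta_1\subset\gamma,\ \eta_2\subset\beta,\\1&\text{otherwise.}\end{cases}
\]
This proves the first formula of \eqref{e:cop}, and the second is its mirror image. Next, $X^-_\alpha=X^-_{\alpha_2}X^-_{\alpha_1}-qX^-_{\alpha_1}X^-_{\alpha_2}$ and $(\alpha_2,\alpha_1)$ is not a cut. Thus $(X^-_\alpha,X^+_\alpha)$ is $-q(1-q^{-2})=\mathsf c^{-1}$ times the product of the values for $\alpha_1$ and $\alpha_2$. Distinct forests have distinct multidegrees, so they are orthogonal. Finally, \eqref{e:double} is \eqref{e:cross} for $x=X^+_\alpha$ and $y=X^-_\beta$.
\end{proof}

For an interior point $c$ of a segment, let $\partial_c\lambda=\lambda(c)-\lambda(c^+)$ be the jump of $\lambda\in\f_X$ at $c$.

\begin{lemma}\label{l:stable}
Let $P\subset P'$ and $u\in\U_P$. Then $\Delta_{P'}(\iota u)-(\iota\ten\iota)\Delta_P(u)$ is a sum of terms whose first factor has a weight $\lambda$ with $\partial_c\lambda\geq0$ for all $c\in P'\setminus P$, and $\partial_c\lambda>0$ for at least one such $c$. Moreover, $\iota$ preserves the pairing.
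\end{lemma}

\begin{proof}
The first assertion is preserved by products, so it suffices to check it on generators. For a cell $(a,b]$ of $P$, the extra terms of \eqref{e:cop} are indexed by $c\in P'\cap(a,b)$. Their first factor has weight $(a,c]$ for $X^+$ and $-(c,b]$ for $X^-$, and both have jump $1$ at $c$.

The extra terms have weights outside $\f_P$, so they are orthogonal to the image of $\U_P\ten\U_P$. The pull--back of the pairing therefore satisfies the axioms of (Q2). It has the right values on generators by Proposition~\ref{p:formulas}.
\end{proof}

\subsection{The pairing near $\hbar=0$}
In this subsection we are in the formal case. A \emph{Lie element} of $\U^\pm_P$ is a linear combination of elements obtained from the generators by iterating the operations $uv-q^kvu$, $k\in\Z$. The $X^\pm_\alpha$, for intervals $\alpha$, are Lie elements. The classes $\bar x$ of Lie elements modulo $\hbar$ fill up $\n^\pm_P$. Put $s=\hbar^{1/2}$, and let $L^\pm\subset\U^\pm_P[s]$ be the $\A[s]$--algebra generated by the elements $sx$, with $x$ a Lie element. The next lemma is a form of Drinfeld's duality principle \cite{Dr}.

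\begin{lemma}\label{l:gram}
Let $y_1,\dots,y_k\in\U^-_P$ and $x_1,\dots,x_l\in\U^+_P$ be Lie elements.
\begin{enumerate}
\item $\hbar^k(y_1\cdots y_k,\U^+)\subset\A$ and $\hbar^l(\U^-,x_1\cdots x_l)\subset\A$.
\item If $k=l$, then $(-\hbar)^k(y_1\cdots y_k,x_1\cdots x_k)$ is congruent modulo $\hbar$ to the permanent of the matrix $(\bar y_a|\bar x_b)$.
\item Every linear form $\U^+_{P,\nu}\to\A$ is the pairing with an $\A$--combination of elements $\hbar^ky_1\cdots y_k$. The same holds with the signs exchanged.
\item The pairing $L^-\times L^+\to\A[s]$ is perfect in each multidegree.
\end{enumerate}
\end{lemma}

\begin{proof}
Lie elements stay such under $\iota$, so in (1) we may work in a single $\U_P$. Write $\Delta_P(x)=\sum x'K_{\wt x''}\ten x''$ for $x\in\U_P^+$. The coproduct $x\mapsto\sum x'\ten x''$ reduces modulo $\hbar$ to that of $U\n_P^+$. Hence the forms $\U^+_P\to\A$ make up a convolution algebra which is commutative modulo $\hbar$.

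Put $g_y=-\hbar(y,\cdot)$. By (Q2), $-\hbar\,g_{yy'}=g_y*g_{y'}$. The form $g_y$ is $\A$--valued when $y$ is a generator. If $g_y$ and $g_{y'}$ are $\A$--valued, then so is
\[
g_{yy'-q^ky'y}=-\hbar^{-1}(g_y*g_{y'}-q^kg_{y'}*g_y).
\]
So $g_y$ is $\A$--valued for every Lie element. This proves the first half of (1), and the second half is symmetric.

On $\n^+_P$, the displayed formula reduces to $\bar g_{[y,y']}=-(\bar g_y\ten\bar g_{y'})\circ\delta$, where $\delta$ is the standard cobracket. The invariant form satisfies the same recursion, since it is the pairing of the standard Manin triple \cite[\S2.2]{EK}. Thus $\bar g_y=(\bar y|\cdot)$ on $\n^+_P$. Evaluating $\bar g_{y_1}*\dots*\bar g_{y_k}$ on a product of $k$ primitive elements gives (2).

Choose homogeneous Lie elements lifting dual bases of $\n^\pm_P$. By (Q1), the ordered monomials $y^f$ and $x^e$ in them are bases of $\U_P^\mp$. Let $|f|$ and $|e|$ be their lengths. By (1) and (2), the matrix $\hbar^{|f|}(y^f,x^e)$ is integral. Modulo $\hbar$ it vanishes for $|f|>|e|$, and its blocks with $|f|=|e|$ are diagonal and invertible. This gives (3). Likewise the matrix $s^{|f|+|e|}(y^f,x^e)$ is integral, and diagonal and invertible modulo $s$. The algebras $L^\mp$ contain the rescaled monomials and pair integrally by (1). Hence these monomials span them, and (4) follows.
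\end{proof}

\subsection{Flatness and the double}

\begin{theorem}\label{t:flat}
Let $X$ be a continuum quiver.
\begin{enumerate}
\item The maps $\U_P\to\U$ are injective. In the formal case they are injective modulo $\hbar$, the algebra $\U$ is topologically free, and $\U/\hbar\U=U\g_X$.
\item Each weight component of $\Delta_P(u)$ is independent of $P$ for $P$ fine enough (modulo each $\hbar^N$ in the formal case). The pairings glue to a pairing which is non--degenerate on $\U^-\times\U^+$, and $\U$ is the corresponding reduced Drinfeld double.
\item If $X$ comes from a vertex space, $\g_X$ is the continuum Kac--Moody algebra of \cite{ASS,AS}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{l:stable} and (Q2), $\iota$ is injective on $\U^\pm_P$, hence on $\U_P$ by (Q1). In the formal case $\iota$ preserves the invariant form, by Lemma~\ref{l:gram}(2). So $\g_P\to\g_{P'}$ is injective, and so is the map of enveloping algebras. Each $\U/\hbar^N\U$ is a filtered colimit of free $\A/\hbar^N$--modules, hence flat. This proves (1).

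(2) The first assertions follow from Lemma~\ref{l:stable}. Now write \eqref{e:cross} for $x,y\in\U_P$, using $\Delta_{P'}$. At each $c\in P'\setminus P$ the weights of $x_{(1)},y_{(1)}$ have non--negative jumps, and those of $x_{(2)},y_{(2)}$ have non--positive jumps. Only opposite weights pair non--trivially, so only the terms of $\Delta_P$ contribute. The relation is thus a finite one, and the double is the colimit of the doubles $\U_P$.

(3) Let $\hbar\to0$ in \eqref{e:double}. If $\gamma\notin\{\emptyset,\alpha,\beta\}$, each component of $\gamma$ is joined both to $\alpha\setminus\gamma$ and to $\beta\setminus\gamma$, so the term vanishes in the limit. We find $[x^+_\alpha,x^-_\alpha]=\xi_\alpha$. For $\alpha\neq\beta$, the bracket $[x^+_\alpha,x^-_\beta]$ is zero unless one of the two intervals is a union of atoms of the other, joined to the rest by a single arrow. In that case it equals $x^+_{\alpha\setminus\beta}$ or $x^-_{\beta\setminus\alpha}$ if this arrow enters the smaller interval, and the opposite if it leaves it.

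For the intervals of \cite{AS}, these values are
\[
(-1)^{\langle\alpha,\beta\rangle}(\alpha|\beta)\,(x^+_{\alpha\ominus\beta}-x^-_{\beta\ominus\alpha}),
\]
where $\ominus$ is the set difference, and the term is omitted if that is not an interval. (If the difference is an interval and cuts a circle, then $(\alpha|\beta)=0$.) Together with the action of $\f_X$, these are the defining relations of the Lie algebra $\widetilde\g_X$ of \cite[\S3.3]{AS}. We obtain a graded surjection $\widetilde\g_X\to\g_X$, injective on $\f_X$.

The algebra of \cite{AS} is the quotient of $\widetilde\g_X$ by the largest graded ideal meeting the Cartan subalgebra trivially. So it suffices to see that $\g_X$ has no such nonzero ideal. If $x\ne0$ has weight $\lambda\neq0$, choose $y$ of weight $-\lambda$ with $(x|y)\neq0$. Then $[x,y]=(x|y)\xi_\lambda\neq0$.
\end{proof}

\begin{remark}
It follows that $\U$ has a presentation by the $\xi_\lambda$ and the $X^\pm_\alpha$, for all intervals $\alpha$. The relations are the action of the $\xi_\lambda$, the relations \eqref{e:join} and their mirror images, \eqref{e:double}, and the Serre relations for atoms. Indeed these hold in $\U$, they include the relations of every $\U_P$ and the transition maps, and they express each $X^\pm_\alpha$ through atoms. For the line, \eqref{e:double} reduces to the double relation of \cite{AS}.
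\end{remark}

\section{Hall algebras of persistence modules}\label{s:hall}

In this section we prove the geometric realization. We are in the numerical case.

Let $\Rep Q_P$ be the category of finite--dimensional representations over $\kk$, not necessarily nilpotent. Cutting a cell gives a functor $\Rep Q_P\to\Rep Q_{P'}$, which repeats the vector space and puts the identity on the new arrow. It is exact and fully faithful. Its essential image is defined by the invertibility of the new arrow, so it is closed under kernels, cokernels and extensions. The colimit is the category of \emph{coherent persistence modules} on $X$.

Its Hall algebra is the union of the Hall algebras of the $Q_P$. The product, Green's coproduct and Green's form \cite{Gr} are
\begin{gather*}
[M][N]=q^{\langle M,N\rangle}\sum_Lg^L_{MN}[L],\qquad([M],[N])_G=\frac{\delta_{MN}}{a_M},\\
\Delta[L]=\sum_{M,N}q^{\langle M,N\rangle}\frac{a_Ma_N}{a_L}g^L_{MN}\,[M]K_N\ten[N].
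\end{gather*}
Here $g^L_{MN}$ counts the submodules of $L$ of type $N$ with quotient of type $M$, and $a_M=|\mathrm{Aut}\,M|$. For an interval $\alpha$, let $\kk_\alpha$ be the module with $\kk$ on each cell of $\alpha$ and the identity on each arrow inside $\alpha$. The \emph{spherical Hall algebra} $\mathbf H_X$ is the subalgebra generated by the $[\kk_\alpha]$.

\begin{theorem}\label{t:hall}
There is an algebra isomorphism $\U^+\to\mathbf H_X$ with $X^+_\alpha\mapsto q[\kk_\alpha]$ for all intervals $\alpha$. It identifies the weight components of the two coproducts. It identifies Green's form with $(\varpi(\cdot),\cdot)$, where $\varpi\colon\U^+\to\U^-$ is the algebra isomorphism $X^+_\alpha\mapsto-qX^-_\alpha$. Consequently $\U$ is the reduced Drinfeld double of $\mathbf H_X$.
\end{theorem}

\begin{proof}
We use the theorem of Sevenhant and Van den Bergh \cite{SV}; see also \cite{BS}. It states that the Hall algebra of a finite quiver is generated by any homogeneous orthogonal basis of its primitive elements. The defining relations are the Serre relations for the matrix of values of the Euler form on their weights.

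For the atoms $\alpha$ of $P$, the modules $\kk_\alpha$ are simple and pairwise non--isomorphic in $\Rep Q_P$. Their classes are therefore primitive and orthogonal, and are part of such a basis. The Serre relations are homogeneous in each generator, so a subset of the generators is subject only to its own Serre relations. Applying this to finite subquivers, we see that $X^+_\alpha\mapsto q[\kk_\alpha]$, for atoms $\alpha$, embeds $\U^+_P$ into the Hall algebra of $Q_P$.

Let $(\beta,\gamma)$ be a cut of an interval $\alpha$ with $e(\beta,\gamma)=1$. There are no nonzero morphisms between $\kk_\beta$ and $\kk_\gamma$. We have $\mathrm{Ext}^1(\kk_\gamma,\kk_\beta)=0$, and every non--split extension of $\kk_\beta$ by $\kk_\gamma$ is isomorphic to $\kk_\alpha$. Hence
\[
[\kk_\beta][\kk_\gamma]=q^{-1}\big([\kk_\alpha]+[\kk_\beta\oplus\kk_\gamma]\big),\qquad[\kk_\gamma][\kk_\beta]=[\kk_\beta\oplus\kk_\gamma].
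\]
So the elements $q[\kk_\alpha]$ satisfy \eqref{e:join}. By induction $X^+_\alpha\mapsto q[\kk_\alpha]$ for every interval, and the embeddings are compatible with $\iota$. This gives the isomorphism.

Let $L\in\Rep Q_P$, and let $N\subset L$ have dimension vector in $\f_P$. Inside each cell of $P$, the structure maps of $N$ are injective maps between spaces of equal dimension. So $N$ and $L/N$ lie in $\Rep Q_P$. Thus each weight component of Green's coproduct is computed in a single $\Rep Q_P$. There it agrees with $\Delta_P$, since both are multiplicative \cite{Gr} and they agree on atoms.

The map $\varpi$ is well defined by \eqref{e:join} and its mirror image. Both forms turn the product of the first argument into the coproduct of the second. On the generator of an atom both take the value $q^2/(q^2-1)$. Hence they coincide. The last assertion now follows from Theorem~\ref{t:flat}(2).
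\end{proof}

\section{The topological Hopf algebra structure}\label{s:hopf}

In this section we explain why \cite[Thm.~5.11]{AS} has to be modified, and then construct the Hopf structure. From now on we are in the formal case.

\subsection{Two obstructions}

\begin{proposition}\label{p:tripod}
Let $X$ be the tripod in which one incoming edge splits into two at a point $p$. The algebra of \cite[Def.~5.6]{AS} is not a topologically free deformation of $U\g_X$.
\end{proposition}

\begin{proof}
Let $a$ be an elementary interval ending at $p$, let $b,c$ start at $p$ on the two branches, and put $\alpha=a\cup b\cup c$. The relations of \cite{AS} include
\begin{gather*}
X^+_\alpha=X^+_{a\cup b}X^+_c-q^{-1}X^+_cX^+_{a\cup b},\qquad[X^+_b,X^+_c]=0,\\
[X^+_{a\cup b},X^-_a]=-X^+_bK_a^{-1},\qquad[X^+_c,X^-_a]=0 .
\end{gather*}
They imply $[X^+_\alpha,X^-_a]=-(q-q^{-1})X^+_bX^+_cK_a^{-1}$, in agreement with \eqref{e:double}. On the other hand, the double relation of \cite{AS} for the pair $(\alpha,a)$ reads $[X^+_\alpha,X^-_a]=0$. Indeed $(\alpha|a)=0$, and the strict union of $\alpha$ and $a$ is undefined, because removing $a$ disconnects every interval containing $\alpha$. Thus $\hbar X^+_bX^+_c=0$ in that algebra, whereas $x^+_bx^+_c\neq0$ in $U\g_X$.
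\end{proof}

For an elementary interval $(a,b]$, the coproduct of $X^+_{(a,b]}$, both here and in \cite{AS}, contains the terms
\[
u_c=(1-q^{-2})X^+_{(a,c]}K_{(c,b]}\ten X^+_{(c,b]},\qquad a<c<b .
\]

\begin{proposition}\label{p:diverge}
Give $\U/\hbar^2$ a Hausdorff group topology, and give $\U^{\ten2}/\hbar^2$ a group topology for which the products $m$ and $m^\op$ are continuous. Then the finite partial sums of $\sum_cu_c$ do not form a Cauchy net.
\end{proposition}

\begin{proof}
Otherwise every neighbourhood of $0$ would contain almost all the $u_c$. But modulo $\hbar^2$ the element $(m-m^\op)(u_c)=\hbar X^+_{(a,b]}$ is nonzero and independent of $c$.
\end{proof}

\subsection{Regularized sums}
Fix $t=(t_i)\in(\C^\times)^{\Gamma_0}$. Take variables $\bc=(c_1,\dots,c_r)$, with $r\geq0$, each running over the interior of a prescribed segment. A \emph{chamber} relative to $P$ is a nonempty set of values of $\bc$ obtained by prescribing all order relations ($<$, $=$ or $>$) among the variables and the points of $P$ in each segment. It is a finite union of chambers relative to any finer subdivision.

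For positive integers $\mathbf n=(n_\beta)$, almost all equal to $1$, let $P(\mathbf n)$ be obtained by cutting each cell $\beta$ of $P$ into $n_\beta$ equal parts. Let $|\beta|$ be the length of $\beta$.

\begin{lemma}\label{l:sum}
Let $f$ be a polynomial function on a chamber $D$ relative to $P$. The sum of $f$ over $D\cap P(\mathbf n)^r$ is a Laurent polynomial in $\mathbf n$. Let $\rsum_Df$ be its value at $n_\beta=t_i|\beta|$, where $\beta\subset X_i$.
\begin{enumerate}
\item $\rsum_Df$ is additive when $D$ is decomposed relative to a finer subdivision.
\item If $\rsum$ is applied to some of the variables, the others being fixed and added to $P$, the result is a polynomial in the other variables. Applying $\rsum$ to it gives $\rsum_Df$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $g$, choose $G\in\C[x,h^{\pm1}]$ with $G(x+h)-G(x)=g(x)$. If $b-a$ is a positive integer multiple of $h$, the sum of $g$ over $(a,b)\cap(a+h\Z)$ is $G(b)-G(a+h)$. By iteration, the sum over $D$ is a Laurent polynomial in the meshes $h_\beta=|\beta|/n_\beta$, whose coefficients are polynomials in the endpoints of the cells. We obtain $\rsum_Df$ by setting $h_\beta=h_i=1/t_i$ for $\beta\subset X_i$. This also gives the polynomiality in (2).

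Now regard all endpoints as indeterminates. The remaining claims become polynomial identities in them and in the $h_i^{\pm1}$. They hold when the endpoints in each $X_i$ are increasing integer multiples of $h_i$, since all sums are then ordinary sums. Such values are Zariski dense.
\end{proof}

For example, the regularized number of points of $(a,b)\subset X_i$ is $t_i(b-a)-1$.

\subsection{The topology}
A \emph{word} on a chamber $D$ relative to $P$ is a map $w\colon D\to\U^{\ten n}$ given by a fixed tensor product of monomials in the elements $X^\pm_{(a,b]}$, $\xi_{(a,b]}$ and $X^\pm_\sigma$. Here $\sigma$ is a circle, and each of $a,b$ is a variable, a point of $P$, or an end of a segment.

\begin{definition}
Let $\cO^{(n)}$ be the module of linear forms $\ell\colon\U^{\ten n}\to\A$ for which there is a subdivision $P_\ell$ with the following property. For every word $w$ on a chamber relative to some $P\supset P_\ell$, each $\hbar$--coefficient of $\ell\circ w$ is a polynomial function.

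We give $\mathrm{Hom}_\A(\cO^{(n)},\A)$ the topology of pointwise $\hbar$--adic convergence.
\end{definition}

Let $G_P$ be the group of bijections of $X$ which are increasing on each segment, preserve it, and fix $P$ pointwise. It acts on $\U$ by relabelling and preserves the pairing. It is transitive on each chamber relative to $P$, and $g\cdot w(\bc)=w(g\bc)$. Hence every $G_P$--invariant form lies in $\cO^{(n)}$, and the pairing between two words is constant on chambers.

\begin{lemma}\label{l:sep}
The forms in $\cO^{(n)}$ separate the points of $\U^{\ten n}/\hbar^N$, for every $N$.
\end{lemma}

\begin{proof}
By (Q1), it suffices to extend the coordinate forms on $\U^\pm_P$ and $\U^0_P$ to $G_P$--invariant $\A$--valued forms on $\U^\pm$ and on the Cartan part of $\U$. For $\U^\pm_P$ this is done by Lemma~\ref{l:gram}(1) and (3). For $\U^0_P$, use the retraction $\f_X\to\f_P$ which replaces a function, on each cell, by its value at the right endpoint.
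\end{proof}

Fix $N$. A \emph{net} is a family $u_P\in\U_P^{\ten n}/\hbar^N$, considered for all sufficiently fine $P$. It is \emph{constructible} if it is an $\A$--combination of nets of the form
\[
P\longmapsto\sum_{\bc\in D\cap P^r}w(\bc),
\]
with $w$ a word on a chamber $D$. For such a net and $\ell\in\cO^{(n)}$, let $(\int u)(\ell)\in\A/\hbar^N$ be the same combination of the sums $\rsum_D(\ell\circ w)$, where $D$ is decomposed according to $P_\ell$. This depends only on the net. Indeed, by Lemma~\ref{l:sum}, it is the value at $n_\beta=t_i|\beta|$ of the Laurent polynomial $\ell(u_{P(\mathbf n)})$, for any sufficiently fine $P$.

\begin{definition}
Let $\hU^{(n)}\subset\mathrm{Hom}_\A(\cO^{(n)},\A)$ consist of the maps whose reduction modulo each $\hbar^N$ has the form $\int u$, with $u$ constructible.
\end{definition}

This module is Hausdorff, torsion--free and $\hbar$--adically complete. Constant nets are constructible, so it contains $\U^{\ten n}$ by Lemma~\ref{l:sep}. Moreover $\U^{\ten n}$ is dense in it. Indeed, the image of $\U^{\ten n}$ under finitely many forms, modulo $\hbar^N$, is a finite--dimensional complex vector space, and $\rsum$ takes polynomial functions with values in this space to elements of it.

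\subsection{The Hopf structure}

\begin{theorem}\label{t:hopf}
Let $X$ be a continuum quiver and $t\in(\C^\times)^{\Gamma_0}$.
\begin{enumerate}
\item The tensor product extends to separately continuous maps $\hU^{(n)}\times\hU^{(n')}\to\hU^{(n+n')}$. The permutations of the factors, and the maps $m$, unit, $\Delta_P$, $\varepsilon$, $S_P^{\pm1}$, $\Psi^{\pm1}$ applied in any position, induce continuous maps between the $\hU^{(n)}$. These satisfy all the identities that hold in the tensor powers of every $\U_P$. In particular $\hU^{(1)}$ is a Hopf algebra with invertible antipode, the $\hU^{(n)}$ serving as its completed tensor powers.
\item The element $\Delta(X^\pm_\alpha)$ is the regularized sum of \eqref{e:cop}. Its weight components do not depend on $t$. For an interval $\alpha$, with $x\wedge y=\frac12(x\ten y-y\ten x)$, we have in each weight
\[
\frac{\Delta-\Delta^\op}{\hbar}(X^\pm_\alpha)\equiv\xi_\alpha\wedge x^\pm_\alpha+2\sum_{\substack{(\beta,\gamma)\text{ cut of }\alpha\\e(\beta,\gamma)=1}}x^\pm_\beta\wedge x^\pm_\gamma\mod\hbar .
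\]
This is the cobracket of \cite[Thm.~4.6]{AS}.
\item For an elementary interval $\alpha\subset X_i$, we have $S^2(X^\pm_\alpha)=q^{\mp2t_i|\alpha|}X^\pm_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We work modulo $\hbar^N$. Let $\Phi$ be one of the listed operations, and let $w$ be a word on a chamber $D$ relative to $P_0$. We claim that there are finitely many scalars $a_k$, and words $w_k$ on chambers $D_k$ relative to $P_0$ in more variables, such that
\begin{equation}\label{e:star}
\Phi_P(w(\bc))=\sum_ka_k\sum_{\bc'\subset P,\ (\bc,\bc')\in D_k}w_k(\bc,\bc')
\end{equation}
for all $P\supset P_0$ and all $\bc\in D\cap P^r$.

Note that $K_{(a,b]}^{\pm1}$ is a polynomial in $\xi_{(a,b]}$ modulo $\hbar^N$, and that the Euler form of two weights is constant on chambers. So the claim is clear except for $\Delta_P$ and $S_P^{\pm1}$. For these it suffices to treat generators, and for $\Delta_P$ it is \eqref{e:cop}. For $S_P$, the antipode axiom gives
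\[
S_P(X^+_{(a,b]})=-K_{(a,b]}^{-1}X^+_{(a,b]}-(1-q^{-2})\sum_{c\in P\cap(a,b)}K^{-1}_{(c,b]}S_P(X^+_{(a,c]})X^+_{(c,b]},
\]
and we iterate this $N$ times. The cases of $X^-$ and of $S_P^{-1}$ are the same.

By \eqref{e:star}, $\Phi$ preserves constructible nets. For a form $\ell$ in $\cO$, define $\Phi^*\ell(v)=(\int\Phi_Pv)(\ell)$, where $v$ is viewed as a constant net. As $N$ varies this is an $\A$--valued form. By \eqref{e:star} and Lemma~\ref{l:sum}(2), it lies in $\cO$, with the same $P_\ell$, and
\[
\Big(\int\Phi u\Big)(\ell)=\Big(\int u\Big)(\Phi^*\ell)
\]
for every constructible net $u$. So the transpose of $\Phi^*$ is a continuous map sending $\int u$ to $\int\Phi u$.

The tensor product of two constructible nets $u,u'$ is constructible. By Lemma~\ref{l:sum}(2), the form $\ell'(v)=(\int v\ten u')(\ell)$ is the reduction of an element of $\cO^{(n)}$, and $(\int u\ten u')(\ell)=(\int u)(\ell')$. Thus $\int u\ten u'$ depends only on $\int u$, and continuously so. The same holds for $u'$. All operations are now induced from operations on nets, so every identity valid in each $\U_P$ is inherited.

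(2) The first assertion is the definition of $\Delta$. The projection onto given weights is continuous: composing $\ell$ with it gives a form in $\cO$, once the jumps of these weights are added to $P_\ell$. The projected net is eventually constant by Theorem~\ref{t:flat}(2). The congruence follows from \eqref{e:cop}, since $K_\gamma\equiv1+\frac\hbar2\xi_\gamma$ and $1-q^{\mp2}\equiv\pm\hbar$ modulo $\hbar^2$. In \cite{AS} the sum is over ordered pairs, so each cut is counted twice. The pairs which cut a circle have coefficient $0$ there.

(3) The map $S_P^2$ multiplies $X^\pm_\alpha$ by $q^{\mp2n}$, where $n$ is the number of cells in $\alpha$. Modulo $\hbar^N$ this is a polynomial in $n$, and $\int n=t_i|\alpha|$.
\end{proof}

\section{The quantum continuum $R$--matrix}\label{s:R}

In this section we prove quasi--triangularity. We assume that $\Gamma$ is finite and that the $t_i$ are algebraically independent over $\Q$.

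The \emph{degree} of a weight is $d(\lambda)=\sum_i\big(\lambda(i,0^+)+\lambda(i,1)\big)$. Each tensor factor of a word has a degree which is independent of the variables. Identities between series $\sum_{d\geq0}\Theta_d$, with $\Theta_d$ of bidegree $(-d,d)$, are read degree by degree. Each degree then involves finitely many terms.

\begin{theorem}\label{t:R}
There is a series $\Theta=\sum_{d\geq0}\Theta_d$, with $\Theta_d\in\hU^{(2)}$, which satisfies \eqref{e:qt} for all $u\in\hU^{(1)}$. Modulo $\hbar^2$ it equals $1-\hbar r$, where $r$ is the regularized canonical element of the invariant form on $\n^-_X\times\n^+_X$. In particular $\Theta$ is invertible.

If the Euler form on $\f_X$ is non--degenerate, then $\Psi$ is conjugation by $q^{-\Omega}$ for some $\Omega\in\hU^{(2)}$. The series $\cR=q^\Omega\Theta^{-1}\equiv1+\hbar(r+\frac12\Omega)$ then satisfies
\[
\cR\,\Delta(u)=\Delta^\op(u)\,\cR,\qquad(\Delta\ten\id)\cR=\cR_{13}\cR_{23},\qquad(\id\ten\Delta)\cR=\cR_{13}\cR_{12}.
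\]
\end{theorem}

Put $P_i=P\cap X_i$, and let $m_i=|P_i|+1$ be the number of cells in $X_i$. Multiplying a constructible net by $m_i$ gives a constructible net, and multiplies its sum by $t_i$. We call a net $u$ \emph{rational} if $f(m)u$ is constructible for some nonzero $f\in\Q[m_i]$. We then put $\int u=f(t)^{-1}\int f(m)u$. This is independent of $f$, and compatible with all the operations of Theorem~\ref{t:hopf}. The values of a rational net on a hypersurface $f(m)=0$ play no role, since we may multiply by $f$ once more.

\subsection{The classical $r$--matrix}
Let $\n^\pm_{P,d}$ be the part of $\n_P^\pm$ of degree $\pm d$.

\begin{lemma}\label{l:r}
For each $d\geq0$ there is a finite sum
\[
\tilde r_d=\sum h(m)\sum_{\bc\in D\cap P^r}y(\bc)\ten x(\bc),\qquad h\in\Q(m_i),
\]
whose class modulo $\hbar$ is the canonical element of $\n^-_{P,d}\ten\n^+_{P,d}$, for all sufficiently fine $P$ at which no denominator vanishes. Here $y(\bc)$ and $x(\bc)$ are iterated commutators of one--letter words in $X^-$ and $X^+$ respectively, of opposite multidegrees.
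\end{lemma}

\begin{proof}
The cells of $X_i$ generate a copy of $\mathfrak{sl}_{m_i+1}$, with rows indexed by $\{0\}\cup P_i\cup\{1\}$. In it $x^+_{(a,b]}=e_{ab}$ and $x^-_{(a,b]}=e_{ba}$. For $d=0$ we may thus take the sum of $X^-_{(c,c']}\ten X^+_{(c,c']}$ over all $i$ and all $c<c'$ in $P_i$.

Let $d>0$. The span of the elements $x^+_{(0,c]}$, $x^+_{(c,1]}$ and $x^+_\sigma$ is stable under $\n^+_{P,0}$, and contains all the generators of positive degree. So these elements generate $\bigoplus_{d>0}\n^+_{P,d}$. Hence $\n^\pm_{P,d}$ is spanned by iterated commutators $x^\pm_z$ of such elements. The index $z$ consists of one of finitely many shapes, together with a tuple of points of $P$.

We claim that, for $P$ fine enough, the entry $G_{zz'}=(x^+_z|x^-_{z'})\in\Q$ depends only on the two shapes and on the equalities among the points of $z$ and $z'$. We call a matrix with this property a \emph{pattern matrix}. The subalgebra $\mathfrak{sl}(P_i)$, generated by the interior cells of $X_i$, commutes with the generators of all circles and of all other segments. So its adjoint action on $\g_P$ is locally finite. It integrates to an action of $SL(P_i)$ by automorphisms preserving the form. An even permutation matrix permutes the $x^\pm_{(0,c]}$ and the $x^\pm_{(c,1]}$ through the index $c$. When $P_i$ is large, the orbits of the even permutations on tuples of bounded length are the equality patterns. This proves the claim. The entries do not depend on $P$, because $\iota$ preserves the form.

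If $GHG=G$, then $\sum H_{z'z}\,x^-_{z'}\ten x^+_z$ is the canonical element. Since $G$ is block diagonal with respect to the multidegree, there is a solution $H$ supported on pairs of equal multidegree. Equality of multidegrees depends only on shapes and equality patterns. Averaging over $\prod_i\mathrm{Sym}(P_i)$, we may therefore assume in addition that $H$ is a pattern matrix.

Pattern matrices have a finite basis, independent of $P$. Its structure constants are polynomials in $m$, since they count choices of distinct points. Thus $GHG=G$, with the condition on the support, is a finite linear system over $\Q[m_i]$. It is solvable whenever all the $m_i$ are large integers. These values are Zariski dense, so it is solvable over $\Q(m_i)$. Each pattern is a union of chambers, and we obtain $\tilde r_d$ on replacing $x^\pm$ by $X^\pm$.
\end{proof}

\subsection{The quantum $R$--matrix}
Let $\Theta_{P,d}$ be the sum of the $\Theta_{P,\nu}$ over the multidegrees $\nu$ of degree $d$. By Lemma~\ref{l:gram}(4), $\Theta_{P,\nu}\in L^-\ten L^+$. So it is divisible by $\hbar^l$, unless $\nu$ is a sum of fewer than $l$ roots. The spaces $\n^+_{P,d'}$ are finite--dimensional, so the sum $\Theta_{P,d}$ converges $\hbar$--adically.

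\begin{lemma}\label{l:theta}
Modulo each $\hbar^N$, the net $\Theta_{P,d}$ is rational. Moreover $\sum_d\Theta_{P,d}\equiv1-\hbar\sum_d\tilde r_d$ modulo $\hbar^2$, in each degree and away from the poles.
\end{lemma}

\begin{proof}
Fix $P$ as in Lemma~\ref{l:r}, and put
\[
\tilde r=\sum_{d'\leq d}\tilde r_{d'},\qquad T_k=\frac{(-\hbar)^k}{k!}\,\tilde r^{\,k},\qquad T=\sum_{k\geq0}T_k .
\]
We work in one multidegree $\nu$ of degree $d$. There $T$ is a finite sum and lies in $L^-\ten L^+$. This module is an associative algebra for the product $(y\ten x)\circ(y'\ten x')=(y',x)\,y\ten x'$, and its unit is $\Theta_{P,\nu}$.

We claim that $T\equiv\Theta_{P,\nu}$ modulo $s(L^-\ten L^+)$. Write $T=\sum T'\ten T''$. By Lemma~\ref{l:gram}(4), it suffices to show that $\sum(y,T'')(T',x)\equiv(y,x)$ modulo $s$, for products of Lie elements $y=s^ky_1\cdots y_k$ and $x=s^lx_1\cdots x_l$. By Lemma~\ref{l:gram}(1), both sides vanish modulo $s$ unless $k=l$, and then only $T_k$ contributes. Since $\tilde r$ reduces to the canonical element, Lemma~\ref{l:gram}(2) shows that the left side is congruent to
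\[
\frac{(-1)^k}{k!}\sum_{w,w'\in S_k}\prod_{a=1}^k(\bar y_{w(a)}|\bar x_{w'(a)})=(-1)^k\operatorname{perm}(\bar y_a|\bar x_b)\equiv(y,x).
\]
This proves the claim.

It follows that $(\Theta_{P,\nu}-T)^{\circ2N}$ is divisible by $s^{2N}=\hbar^N$. Expanding, we get
\begin{equation}\label{e:theta}
\Theta_{P,\nu}\equiv\sum_{j=1}^{2N}(-1)^{j-1}\binom{2N}{j}T^{\circ j}\mod\hbar^N(\U^-_P\ten\U^+_P).
\end{equation}
Now $T^{\circ j}$ is the sum of the products $T_{k_1}\circ\dots\circ T_{k_j}$. By Lemma~\ref{l:gram}(1), every term of such a product is divisible by $\hbar$ to the power
\[
\sum_ak_a-\sum_{a<j}\min(k_a,k_{a+1})\ \geq\ \max_ak_a .
\]
So only the products with all $k_a<N$ contribute to \eqref{e:theta}. These are finitely many, independently of $\nu$ and $P$. Sum over the $\nu$ of degree $d$. Each product then becomes a finite combination, with coefficients in $\Q(m_i)$, of sums of words over chambers, weighted by pairings of words. These pairings are constant on chambers. Hence $\Theta_{P,d}$ is rational.

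For $N=2$, only $T_0^{\circ j}=1$ and $T_1^{\circ j}\equiv-\hbar\tilde r$ contribute. The coefficients in \eqref{e:theta} add up to $1$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:R}]
Put $\Theta_d=\int\Theta_{P,d}$ and $r=\sum_d\int\tilde r_d$. By Lemma~\ref{l:theta}, $\Theta_d$ is an element of $\hU^{(2)}$ and $\Theta\equiv1-\hbar r$. In each degree, \eqref{e:qt} is an identity between rational nets, valid by (Q3). So it holds for $\Theta$.

Suppose now that the Euler form on $\f_X$ is non--degenerate. We first find a subdivision $P$ such that it is non--degenerate on $\f_P$. If $v\neq0$ lies in the radical of $\f_P$, then $(v|(0,c])\neq0$ for some point $c\notin P$. The radical of $\f_{P\cup\{c\}}$ consists of the elements of the old radical which are orthogonal to $(0,c]$, so its rank is smaller. After finitely many steps the radical is zero.

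Next, consider the Cartan matrix of $Q_P$. The interior cells of $X_i$ form a block of type $A_{m_i-2}$, with determinant $m_i-1$. The Schur complement of these blocks has entries which are rational in $m$ and regular for $m_i\geq2$. So the determinant is a rational function of $m$, and we have just seen that it is nonzero. Thus $\f_P$ is non--degenerate away from a hypersurface. There the form has a canonical element $\Omega_P\in\U_P^0\ten\U_P^0$, and $\Psi$ is conjugation by $q^{-\Omega_P}$.

The group $\f_P$ is spanned by the intervals $(0,c]$ and $(c,1]$. Their Gram matrix is a pattern matrix: for instance $((0,c]|(0,c'])=1+\delta_{cc'}$ and $((0,c]|(c',1])=-\delta_{cc'}$ within a segment, and the entries between different segments are constants. The argument of Lemma~\ref{l:r} shows that $\Omega_P$ is a rational net. Put $\Omega=\int\Omega_P$. Then $\Psi$ is conjugation by $q^{-\Omega}$. We also have $(\Delta\ten\id)\Omega=\Omega_{13}+\Omega_{23}$ and $(\id\ten\Delta)\Omega=\Omega_{12}+\Omega_{13}$. So \eqref{e:qt} says that $\cR^{-1}=\Theta q^{-\Omega}$ satisfies
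\[
\Delta(u)\cR^{-1}=\cR^{-1}\Delta^\op(u),\quad(\Delta\ten\id)\cR^{-1}=\cR^{-1}_{23}\cR^{-1}_{13},\quad(\id\ten\Delta)\cR^{-1}=\cR^{-1}_{12}\cR^{-1}_{13}.
\]
Taking inverses completes the proof.
\end{proof}

\begin{remark}
If $\Gamma$ is infinite, then $\U$ is, modulo each $\hbar^N$, the union of the subalgebras attached to the finite full subquivers. The formulas for $\Delta_P$ and $S_P$ preserve these subalgebras, and Theorem~\ref{t:R} applies to each of them. Their series $\Theta$ are truncations of one another, because $\Theta_{P,\nu}$ depends only on the atoms which occur in $\nu$.
\end{remark}

\end{document}
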